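\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,dsfont}
\usepackage[margin=1.2in]{geometry}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathds{1}}
\DeclareMathOperator{\codim}{codim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Hadamard--Hitchcock decompositions]{Hadamard--Hitchcock decompositions:\\ identifiability up to the parameter count}
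\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Hadamard--Hitchcock decomposition writes an $n_1\times\dots\times n_d$ array as the entrywise product of arrays of ranks $r_1,\dots,r_m$. Put $N=\prod n_i$, $D=1+\sum(n_i-1)$ and $s=1+\sum(r_k-1)$. Counting parameters rules out uniqueness when $sD>N$. Generic uniqueness was known when the product $r_1\cdots r_m$ lies in the range of the reshaped Kruskal criterion, which ends below $2\sqrt N$. We prove it for $d\ge3$ whenever $sD\le N-2$ and each $r_k$ is at most $N/D-2D$. We also show that the binary restricted Boltzmann machine with $d\ge5$ visible and $m$ hidden units is generically identifiable over $\CC$ if and only if $(m+1)(d+1)<2^d$. The main tool is a unique factorization theorem for sums of subvarieties of an algebraic torus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The statistical question}
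A binary \emph{restricted Boltzmann machine} (RBM) with $d$ visible and $m$ hidden units gives a state $\xi\in\{0,1\}^d$ a probability proportional to
\[
e^{b\cdot\xi}\prod_{k=1}^m\bigl(1+e^{c_k+w_k\cdot\xi}\bigr).
\]
One can relabel the hidden units, or exchange the two states of one of them, without changing this distribution. The question of identifiability asks whether, for generic weights, nothing else can be changed. The formula is an entrywise product of $m$ tensors of rank two. If the $i$th visible unit has $n_i$ states and the $k$th hidden unit has $r_k$ states, one obtains the following decomposition.

\subsection*{Algebraic setup and earlier work}
We work over $\CC$, with $d\ge3$, all $n_i\ge2$ and all $r_k\ge2$.

\begin{definition}[\cite{OV}]
An \emph{$\br$-Hadamard--Hitchcock decomposition} ($\br$-HHD) of a tensor in $\CC^{n_1\times\dots\times n_d}$ expresses it as an entrywise product of $m$ \emph{Hadamard factors}, the $k$th of which is a sum of $r_k$ rank-$1$ tensors. The tensor is \emph{$\br$-identifiable} if this expression is unique up to
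\begin{enumerate}
\item[(i)] reordering factors of the same length,
\item[(ii)] reordering the summands within a factor, and
\item[(iii)] multiplying the factors by rank-$1$ tensors whose product is the all-ones tensor $\one$.
\end{enumerate}
\end{definition}

Let $\sigma_\br$ be the affine variety obtained as the closure of the set of tensors with an $\br$-HHD, and put
\[
N=\prod_{i=1}^d n_i,\qquad D=1+\sum_{i=1}^d(n_i-1),\qquad s=1+\sum_{k=1}^m(r_k-1).
\]
Modulo (iii), a decomposition has $sD$ parameters. So generic identifiability requires $sD\le N$.

Much is known about the weaker property that there are finitely many decompositions. For binary RBMs, Cueto, Morton and Sturmfels \cite{CMS10} proved $\dim\sigma_\br=\min\{sD,N\}$ in many cases, and Mont\'ufar and Morton \cite{MM17} proved it in all cases. Antolini, Mont\'ufar and Oneto \cite{AMO25} showed in general that $\dim\sigma_\br$ is at least the dimension of the variety of tensors of rank $s$.

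On uniqueness, the strongest result we know is that of Oneto and Vannieuwenhoven \cite{OV}. They expand the product into $R=r_1\cdots r_m$ rank-$1$ terms, and they prove generic $\br$-identifiability when $R$ satisfies the reshaped Kruskal criterion. This forces $R<2\sqrt N$. For binary RBMs it allows about $d/2$ hidden units, as do the related results in \cite{AMR09,GX20}. Any argument that needs the expanded decomposition to be unique is confined to $RD\le N$.

\subsection*{Outline and main contributions}
We replace the product $R$ by the sum $s$. Call the shape $\bn=(n_1,\dots,n_d)$ \emph{large} if $N\ge2D^2$, or if $\bn=(2,\dots,2)$ and $d\ge5$. Call a rank $r\ge2$ \emph{moderate} if
\[
r=2\qquad\text{or}\qquad r\le N/D-2D .
\]
The second alternative implies that $\bn$ is large. The following statement collects Corollary~\ref{cor:dim} and Theorems~\ref{thm:main} and~\ref{thm:hyper}.

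\begin{theorem*}[Identifiability of HHDs]
Let $\bn$ be large and let every $r_k$ be moderate. Then $\dim\sigma_\br=\min\{sD,N\}$, and the generic tensor in $\sigma_\br$ is $\br$-identifiable whenever
\[
sD\le N-2 .
\]
If all $r_k=2$ and $d\ge7$, then $sD\le N-1$ suffices.
\end{theorem*}

Thus, for moderate ranks, identifiability is equivalent to $sD\le N$ unless $N\equiv0,1\pmod D$. In those cases at most one value of $s$ is undecided. When $sD\le N$, the ranks are automatically moderate if $s-\max_k r_k\ge2D$. For binary RBMs we also decide the borderline cases (Theorem~\ref{thm:rbm}).

\begin{theorem*}[Identifiability of binary RBMs]
The binary RBM with $d\ge5$ visible and $m\ge1$ hidden units is generically identifiable over $\CC$ if and only if $(m+1)(d+1)<2^d$.
\end{theorem*}

For $d=20$ this gives $m\le49\,931$, whereas the Kruskal range requires $m\le10$. Real weights are Zariski dense among complex ones, so the uniqueness statements hold for almost all real RBMs.

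In Section~\ref{sec:background} we rewrite an HHD as a sum of points in a torus. In Section~\ref{sec:torus} we prove a unique factorization theorem for such sums. It has two hypotheses, nondegeneracy of the sum and indecomposability of the summands, which are verified in Sections~\ref{sec:nondeg} and~\ref{sec:indec}. The identifiability results are proved in Section~\ref{sec:ident}, and Section~\ref{sec:concl} lists what remains open.

\subsection*{Notation}
A tensor is a function of an index $\xi=(\xi_1,\dots,\xi_d)$, and the space of tensors is written $\CC^N$. Products and quotients of tensors are entrywise, and $e_\xi$ is the coordinate tensor at $\xi$. Subvarieties are closed and irreducible. \emph{General} means outside a proper closed subset, and \emph{very general} means outside countably many such subsets. We write $x_+=\max\{x,0\}$.

\section{Background}\label{sec:background}

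\subsection{Rank decompositions}
Let $\cS$ be the cone of rank-$1$ tensors, which has dimension $D$. Its tangent space at $t\ne0$ is denoted by $\TT_t$. A product $q_1\otimes\dots\otimes q_d$ of linear forms annihilates $\TT_t$ as soon as two of the $q_i$ kill the corresponding factors of $t$.

The rank-$1$ tensors with no zero entry form a torus $\cS^*$. Its Lie algebra $L=\TT_\one$ consists of the \emph{additive} tensors $\sum_i\ell_i(\xi_i)$. We have $tL\subset\TT_t$, with equality if $t\in\cS^*$. Moreover,
\begin{equation}\label{eq:mult}
cL\subset L\quad\Longrightarrow\quad c\text{ is constant}.
\end{equation}
Indeed, $c$ times the indicator of a slice $\{\xi_i=a\}$ is additive and vanishes on a parallel slice, so it depends only on $\xi_i$. Hence $c$ depends only on $\xi_i$, for every $i$.

\begin{lemma}\label{lem:cpd}
If $r$ is moderate, the general tensor of rank $r$ has a unique decomposition into $r$ rank-$1$ tensors.
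\end{lemma}
\begin{proof}
By Kruskal's theorem \cite{Kru77}, a sum of two rank-$1$ tensors with no proportional factors has a unique decomposition. Taveira Blomenhofer and Casarotti \cite{TBC23}, using \cite{MM24}, prove generic uniqueness for all $r\le N/D-D-1$.
\end{proof}

We will also use a basis $b_0=(1,\dots,1),b_1,\dots,b_{n_i-1}$ of each $\CC^{n_i}$, and the \emph{basis tensors} $b_\alpha=b_{\alpha_1}\otimes\dots\otimes b_{\alpha_d}$. The space $\TT_{b_\alpha}$ is spanned by the $b_\beta$ with $\beta$ differing from $\alpha$ in at most one position. Let $B\subset\prod\mathrm{GL}_{n_i}$ be the upper triangular subgroup for these bases. It preserves $L$. A $B$-stable subspace is spanned by basis tensors, and their set of indices is closed under decreasing an entry. We call $\alpha^*=(n_1-1,\dots,n_d-1)$ the \emph{top index}. Since $d\ge3$, we have $\TT_{b_{\alpha^*}}\cap L=0$, and hence $\TT_t\cap L=0$ for general $t$.

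\subsection{From HHDs to sums in a torus}
Consider the torus $G=(\CC^*)^N/\cS^*$. We write it additively and denote the class of $p$ by $[p]$. Its Lie algebra is $\fg=\CC^N/L$. Put
\[
g=\dim G=N-D,\qquad \mu=g/D .
\]
Tangent spaces of subvarieties of $G$ are viewed as subspaces of $\fg$ by translation. Let $X_r\subset G$ be the closure of the set of classes of rank-$r$ tensors with no zero entry. For general $p=t_1+\dots+t_r$,
\begin{equation}\label{eq:tangent}
T_{[p]}X_r=p^{-1}(\TT_{t_1}+\dots+\TT_{t_r})/L .
\end{equation}
Let $Z_\br=X_{r_1}+\dots+X_{r_m}$, where a sum of subvarieties always means the closure of the set of sums. Then $\dim\sigma_\br=\dim Z_\br+D$.

\begin{lemma}\label{lem:reduce}
Let the $r_k$ be moderate. Suppose that a general $z\in Z_\br$ can be written as $\sum x_k$ with $x_k\in X_{r_k}$ in only one way, up to permuting indices with equal $r_k$. Then the generic tensor in $\sigma_\br$ is $\br$-identifiable.
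\end{lemma}
\begin{proof}
The generic tensor has no zero entry, so the factors of any of its HHDs define points $x_k$ as above. Hence the factors of two HHDs agree up to (i) and (iii). These factors are general, because the sum map is generically finite. Lemma~\ref{lem:cpd} now identifies their summands up to (ii).
\end{proof}

\section{Unique factorization in a torus}\label{sec:torus}

In this section $G$ is any torus of dimension at least two. A subspace of its Lie algebra $\fg$ is \emph{rational} if it is the Lie algebra of a subtorus. There are countably many rational subspaces. Lemma~\ref{lem:rational}, Proposition~\ref{prop:kneser} and Lemma~\ref{lem:corank}(a) adapt arguments that are well known for abelian varieties \cite{Deb95,Wei11}.

\subsection{Dimension of a sum}

\begin{lemma}\label{lem:rational}
The span of the tangent spaces at the general points of a subvariety $F\subset G$ is rational.
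\end{lemma}
\begin{proof}
Let $y_i$ be coordinates on $G$. If $\sum\omega_i\,d\log y_i$ vanishes on $F$, its residues vanish. That is, $\sum\omega_i\operatorname{ord}_E(y_i)=0$ for each prime divisor $E$ of a smooth projective model of $F$. Conversely, an integer solution of these equations gives a monomial without zeros or poles, which is constant on $F$. So the annihilator of the span is defined over $\mathbb Q$.
\end{proof}

\begin{proposition}\label{prop:kneser}
Let $x_k$ be very general points of subvarieties $X_k\subset G$. Put $T_k=T_{x_k}X_k$ and $T=\sum T_k$. Let $\fs$ be rational, and let $\fs'$ be the largest rational subspace of $T+\fs$. Then
\[
\dim(T+\fs)=\dim\fs'+\sum_k\bigl(\dim X_k-\dim(T_k\cap\fs')\bigr).
\]
\end{proposition}
\begin{proof}
We have $T+\fs=T+\fs'$. The points remain general in each of the countably many quotient tori. So we may pass to the quotient with Lie algebra $\fg/\fs'$, and assume that $T$ contains no nonzero rational subspace. We must show that the $T_k$ are independent.

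If they are not, the fibre of the sum map has a positive-dimensional component $F$ through $(x_k)$. The point $z=\sum x_k$ is a smooth point of $\sum X_k$ with tangent space $T$. Therefore $T_{y_k}X_k\subset T$ for general $(y_k)\in F$. Some projection of $F$ has positive dimension, and its general tangent spaces lie in $T$. This contradicts Lemma~\ref{lem:rational}.
\end{proof}

\subsection{Hessians}
Let $Z\subset G$ be a subvariety. A smooth point $z$ is a \emph{critical point} of $\omega\in\fg^*$ if $\omega$ annihilates $T_zZ$. Then the local function $\omega\circ\log$ on $Z$ has a Hessian $Q_\omega$ at $z$. It is a symmetric form on $T_zZ$ that depends linearly on $\omega$.

The pairs $(z,\omega)$ form a vector bundle $\Lambda_Z$ over the smooth locus, of total dimension $\dim G$. The \emph{Gauss map} $\gamma_Z:\Lambda_Z\to\fg^*$ sends $(z,\omega)$ to $\omega$. The kernel of its differential is $\ker Q_\omega$.

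\begin{definition}
A subvariety $Z$ is \emph{$2$-nondegenerate} if, for every rational $\fs$ and general $z\in Z$,
\[
\dim(T_zZ+\fs)\ge\dim Z+\min\{2,\dim\fs\}.
\]
A sum of subvarieties is \emph{direct} if its dimension is the sum of their dimensions. A subvariety of positive dimension is \emph{indecomposable} if it is not a direct sum of two subvarieties of positive dimension.
\end{definition}

\begin{lemma}\label{lem:corank}
\textup{(a)} If $T_zZ$ contains no nonzero rational subspace for very general $z$, then $\gamma_Z$ is dominant, and $Q_\omega$ is nondegenerate for general $(z,\omega)$.

\textup{(b)} If $Z$ is $2$-nondegenerate and $z$ is general, then the $\omega$ with $\dim\ker Q_\omega\ge2$ form a subset of codimension at least two in $(T_zZ)^\perp$.
\end{lemma}
\begin{proof}
Let $\mathcal R\subset\Lambda_Z$ be a subvariety that dominates $Z$ and on which $\gamma_Z$ has positive-dimensional fibres. Let $\fs$ be the largest rational subspace annihilated by $\gamma_Z(\mathcal R)$, and take $(z,\omega)\in\mathcal R$ very general. Every rational subspace annihilated by $\omega$ lies in $\fs$. By Lemma~\ref{lem:rational}, the tangent spaces of the fibre component through $(z,\omega)$ therefore lie in $\fs$. Thus
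\[
T_zZ\cap\fs\ne0,\qquad \mathcal R_z\subset(T_zZ+\fs)^\perp ,
\]
where $\mathcal R_z$ is the fibre of $\mathcal R$ over $z$.

If $\mathcal R=\Lambda_Z$, these relations give $0\ne\fs\subset T_zZ$. This proves (a). If $Z$ is $2$-nondegenerate, the first relation gives $\dim\fs\ge2$, and then the second gives $\codim\mathcal R\ge2$. But on a subvariety of codimension at most one along which $\dim\ker Q_\omega\ge2$, the fibres of $\gamma_Z$ have positive dimension. Such a subvariety therefore cannot dominate $Z$, which proves (b).
\end{proof}

\begin{theorem}\label{thm:unique}
Let $Z$ be $2$-nondegenerate, and let $Z=X_1+\dots+X_m=Y_1+\dots+Y_{m'}$ be two direct sums of indecomposable subvarieties. Let $z\in Z$ be general, and let $z=\sum x_k=\sum y_j$ with $x_k\in X_k$ and $y_j\in Y_j$. Then $m=m'$ and, after reordering,
\[
T_{x_k}X_k=T_{y_k}Y_k,\qquad Y_k=X_k+(y_k-x_k)\qquad\text{for all }k .
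\]
\end{theorem}
\begin{proof}
Both sum maps are local isomorphisms at all points over $z$. So $x_k$ and $y_j$ extend to holomorphic algebraic functions near $z$. Their differentials are the projectors $\pi_k$ and $\pi'_j$ of the decompositions
\[
T_zZ=\bigoplus_k T_{x_k}X_k=\bigoplus_j T_{y_j}Y_j .
\]
Locally, $\omega\circ\log$ is a sum of functions of the separate summands. Hence both decompositions are orthogonal for every $Q_\omega$.

By Lemma~\ref{lem:corank}, there are independent $\omega_0,\omega_1\in(T_zZ)^\perp$ such that $Q_{\omega_0}$ is nondegenerate and every $Q_{\omega_1}-\lambda Q_{\omega_0}$ has corank at most one. The eigenspaces of $J=Q_{\omega_0}^{-1}Q_{\omega_1}$ are then one-dimensional, so every operator that commutes with $J$ is a polynomial in $J$. All $\pi_k$ and $\pi'_j$ commute with $J$. Consequently they commute with each other, and the same holds at all nearby points.

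Now vary $x_k$ and fix the other $x_l$. Then $y_j$ is an algebraic function of $x_k$, whose differential has constant rank $\dim(T_{x_k}X_k\cap T_{y_j}Y_j)$. The Zariski closure $A_j$ of its image has this dimension. These dimensions add up to $\dim X_k$, and $x_k-\sum_j y_j$ is constant. So $X_k$ is a translate of the direct sum $\sum_jA_j$.

By indecomposability only one $A_j$ has positive dimension, and for this $j$ we get $T_{x_k}X_k\subset T_{y_j}Y_j$. By symmetry the two decompositions of $T_zZ$ coincide. After reordering we have $dx_k=dy_k$ near $z$, so $y_k-x_k$ is constant.
\end{proof}

\section{Nondegeneracy of HHD varieties}\label{sec:nondeg}

From now on $\bn$ is large. In particular $\mu\ge3$. We regard $\TT_t$, for general $t$, as a $D$-dimensional subspace of $\fg$. For a subspace $\fu\subset\fg$ of dimension $u$ and general $t_1,t_2,\dots$, put
\[
E_j=\fu+\TT_{t_1}+\dots+\TT_{t_j},\qquad f(j)=u+jD-\dim E_j .
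\]
The increments
\[
\kappa_j=f(j)-f(j-1)=\dim(E_{j-1}\cap\TT_{t_j})
\]
are nondecreasing and lie between $0$ and $D$. Put $\epsilon(\kappa)=2$ for $\kappa<D$, and $\epsilon(D)=0$.

\subsection{Subspaces that meet tangent spaces}

\begin{lemma}\label{lem:box}
If $\kappa=\kappa_1>0$, then $u\ge\mu\kappa+\epsilon(\kappa)$.
\end{lemma}
\begin{proof}
If $\kappa=D$ then $\fu=\fg$, so assume $\kappa<D$ and hence $u<g$. The $u$-dimensional subspaces with $\kappa_1\ge\kappa$ form a closed $B$-stable subset of the Grassmannian. By Borel's fixed point theorem, one of them, $\fu_0$, is $B$-stable.

Let $\mathcal F$ be the set of indices of the basis tensors that are nonzero in $\fg/\fu_0$. It has $g-u$ elements and is closed under increasing an entry. Let $n_i'$ be the number of values of the $i$th entry on $\mathcal F$, and put $\delta=1+\sum(n'_i-1)$. The image of $\TT_{b_{\alpha^*}}$ in $\fg/\fu_0$ has dimension $\delta$, so $\delta\le D-\kappa$. It suffices to prove $|\mathcal F|\le\mu\delta-2$. Note that $n_i'<n_i$ for some $i$.

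Suppose first that this happens for an $i$ with $n_i\le D/2$. The ratio $\prod n_l'/\delta$ does not decrease when some $n'_l$ is increased, because $n_l'\le\delta$. Hence
\[
\frac{|\mathcal F|}{\delta}\le\frac{N(1-1/n_i)}{D-1}=\frac ND-\frac{N(D-n_i)}{n_iD(D-1)}\le\frac ND-2=\mu-1 .
\]
The last inequality holds for both kinds of large shape. This settles $\delta\ge2$. For $\delta=1$ we have $|\mathcal F|=1\le\mu-2$.

Otherwise only one $n_i'$ is smaller than $n_i$, because $n_i+n_l\le D$ for $i\ne l$. Say it is $n_1'$. The shape is not binary, so $N\ge2D^2$. The indices $(a,0,\dots,0)$ are not in $\mathcal F$, so $|\mathcal F|\le n_1'(N/n_1-1)$. With $\delta=D-n_1+n_1'$ and $D-n_1\ge2$, we obtain
\[
\mu\delta-|\mathcal F|\ge(D-n_1)\Bigl(\frac{(n_1-n_1')N}{n_1D}-1\Bigr)\ge2 .\qedhere
\]
\end{proof}

The next lemma combines this bound with the stationarity argument of \AA dlandsvik \cite{Adl88}, as used in \cite{TBC23}.

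\begin{lemma}\label{lem:stationary}
Let $\kappa=\kappa_i>0$, and suppose that $i=1$ or $\kappa_{i+1}=\kappa_i$. Then
\[
f(i)+(\mu-i)\kappa\le u-\epsilon(\kappa).
\]
\end{lemma}
\begin{proof}
For $i=1$ this is Lemma~\ref{lem:box}. If $\kappa_{i+1}=\kappa_i$, then $E_{i-1}\cap\TT_t=E_i\cap\TT_t$ for general $t$. The right side is symmetric in $t_1,\dots,t_i$. So we can exchange the points one at a time, and $E_{i-1}\cap\TT_t$ does not depend on the general points $t_1,\dots,t_{i-1}$.

Let $\fu'$ be the span of $\fu$ and of these intersections for all general $t$. It is a fixed subspace contained in the general $E_{i-1}$, and it meets the general $\TT_t$ in dimension $\kappa$. The first and the $i$th increment for $\fu'$ both equal $\kappa$, and hence so do those in between. Therefore $\dim E_i=\dim\fu'+i(D-\kappa)$, that is, $f(i)=u-\dim\fu'+i\kappa$. Now apply Lemma~\ref{lem:box} to $\fu'$.
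\end{proof}

\begin{proposition}\label{prop:defect}
\textup{(a)} If $j=1$ or $j\le\mu-D$, then $f(j)\le\dfrac{jD}{g-2}\,(u-2)_+$.

\textup{(b)} If $j\le\mu-2D$ and $u\le2D$, then $f(j)=0$.
\end{proposition}
\begin{proof}
Suppose that $f(j)>0$, so that $\kappa_j\ge1$. If $j=1$, take $i=1$. Otherwise take the least $i\ge j$ with $\kappa_{i+1}=\kappa_i$. In both cases Lemma~\ref{lem:stationary} applies to $\kappa=\kappa_i$, and $i\le j+\kappa-1$.

(a) Put $\mu'=(g-2)/D=\mu-2/D$, so that $i\le\mu'$. Convexity gives $f(j)/j\le f(i)/i\le\kappa$. Hence
\[
\mu' f(j)/j\le f(i)+(\mu'-i)\kappa\le u-\epsilon(\kappa)-2\kappa/D\le u-2 .
\]

(b) Here $(\mu-i)\kappa\ge\kappa(2D+1-\kappa)\ge2D\ge u$. So $f(i)\le0$, a contradiction.
\end{proof}

\subsection{Application to Hadamard products}
A moderate rank satisfies $r-1=1$ or $r-1\le\mu-2D$. We compare $X_r$ with a span of tangent spaces by the degeneration used in \cite{MM17,AMO25}.

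\begin{lemma}\label{lem:slope}
If $r$ is moderate, then $\dim X_r=(r-1)D$. For every $\fu\subset\fg$ and general $x\in X_r$,
\[
\dim(T_xX_r\cap\fu)\le\frac{(r-1)D}{g-2}\,(\dim\fu-2)_+ .
\]
\end{lemma}
\begin{proof}
Put $p=\one+\tau(t_1+\dots+t_{r-1})$ in \eqref{eq:tangent} and let $\tau\to0$. By semicontinuity of rank, $\dim(T_xX_r+\fu)\ge\dim E_{r-1}$. Clearly $\dim X_r\le(r-1)D$. Apply Proposition~\ref{prop:defect}(a), first to the zero subspace and then to $\fu$.
\end{proof}

\begin{corollary}\label{cor:dim}
Let all $r_k$ be moderate. Then $\dim\sigma_\br=\min\{sD,N\}$. If $sD<N$, the sum $Z_\br$ is direct and its very general tangent space contains no nonzero rational subspace. If $sD\le N-2$, then $Z_\br$ is $2$-nondegenerate.
\end{corollary}
\begin{proof}
Put $h=(s-1)D=\sum\dim X_{r_k}$. Take $T$, $\fs$, $\fs'$ as in Proposition~\ref{prop:kneser}, and put $u=\dim\fs'\ge\dim\fs$. That proposition and Lemma~\ref{lem:slope} give
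\begin{equation}\label{eq:lower}
\dim(T+\fs)\ge u+h-\frac{h}{g-2}(u-2)_+\ge u+h\Bigl(1-\frac ug\Bigr).
\end{equation}
Take $\fs=0$. If $h\ge g$, then $\dim T=g$. If $h<g$, then $\dim T\le h$ forces $u=0$ and $\dim T=h$. Finally, if $h\le g-2$, the middle term of \eqref{eq:lower} is at least $h+\min\{2,u\}$ for every $\fs$.
\end{proof}

\section{Indecomposability of the Hadamard factors}\label{sec:indec}

Fix a moderate rank $r$. Let $\cP=(\CC^{n_1}\times\dots\times\CC^{n_d})^r$, whose points are tuples of vectors $a_{ji}$. Put
\[
t_j=a_{j1}\otimes\dots\otimes a_{jd},\qquad p=t_1+\dots+t_r .
\]
The locus where some $a_{ji}$ is zero has codimension at least two, and we disregard it in conditions on the $\TT_{t_j}$. The hypersurfaces $\cH_\xi=\{p_\xi=0\}$ are irreducible. We call a tensor $w$ \emph{dependent} at a point of $\cP$ if $\dim(\CC w+\TT_{t_1}+\dots+\TT_{t_r})\le rD$. This is a closed condition.

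\subsection{Tangent spaces in codimension one}

\begin{lemma}\label{lem:codim2}
Fix $t_1\ne0$ and $w\notin\TT_{t_1}$. Then $w$ is dependent only on a subset of codimension at least two in the space of the remaining vectors $a_{ji}$, $j\ge2$.
\end{lemma}
\begin{proof}
By homogeneity assume $t_1=\one$. The equation of a hypersurface involves some $a_{ji}$, say $a_{2i}$. The hypersurface then meets a general line along which only $a_{2i}$ moves. So it suffices to show that $w$ is nowhere dependent on such a line.

Along the line, $\TT_{t_2}$ stays inside a space $V=\TT_{t'}+\TT_{t''}$, where $t'$ and $t''$ differ only in the $i$th factor. Its dimension is $2D-n_i\le2D-2$. We claim that the general such $V$ meets $V'=L+\CC w$ trivially.

Suppose that $N\ge2D^2$, and let $P_V$ denote the orthogonal projector onto $V$. By Schur's lemma, the average of $\operatorname{tr}(P_{kV}P_{V'})$ over $k\in\prod\mathrm U(n_i)$ is
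\[
\dim V\dim V'/N\le(2D-2)(D+1)/N<1 .
\]
This trace is at least $\dim(kV\cap V')$, which proves the claim.

Suppose instead that the shape is binary and $d\ge5$. The points of $\mathbb P(\fg)$ for which the claim fails form a closed $B$-stable set. If it is nonempty, it contains a $B$-fixed point, which is a basis tensor with exactly two nonzero indices. Take $t'=b_{\alpha^*}$, and let $t''$ be the basis tensor differing from it in position $i$. Then $V$ is spanned by basis tensors with at least $d-2\ge3$ nonzero indices, so the claim holds at that point after all.

If $r=2$ we are done. Otherwise apply Proposition~\ref{prop:defect}(b) with $j=r-2$ to the image of $\CC w+V$ in $\fg$. It shows that the sum $L+\CC w+V+\TT_{t_3}+\dots+\TT_{t_r}$ is direct.
\end{proof}

In particular, the $\TT_{t_j}$ are independent outside codimension two in $\cP$. At such points the differential of $p$ has rank $rD$.

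\begin{lemma}\label{lem:divisor}
Let $\nu\in\CC^N\setminus L$, and let $\cH\subset\cP$ be an irreducible hypersurface along which $\nu p$ is dependent. Then $\cH=\cH_\xi$ and $\nu\in L+\CC e_\xi$ for some $\xi$.
\end{lemma}
\begin{proof}
If $t_j\in\cS^*$, then $\nu t_j\notin\TT_{t_j}$. By Lemma~\ref{lem:codim2}, $\nu t_1$ is not dependent at a general point. Scaling $t_1$ by a large factor shows that $\nu p$ is not either. So $\cH$ is a component of the locus where $\nu p$ is dependent. It is therefore preserved by the connected group of rescalings of the $a_{ji}$ that fix every $t_j$. Let $F$ be the equation of $\cH$. It follows that each difference $\deg_{a_{ji}}-\deg_{a_{jl}}$ takes the same value on all terms of $F$.

Let $F_j$ be the part of $F$ of top degree in $a_{j1}$. Scale $a_{j1}$ by $\lambda\to\infty$. Every zero of $F_j$ is a limit of zeros of the rescaled $F$, so $\nu t_j$ is dependent along $\{F_j=0\}$. By Lemma~\ref{lem:codim2},
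\begin{equation}\label{eq:top}
\nu t_j\in\TT_{t_j}\quad\text{on }\{F_j=0\}.
\end{equation}
Thus $F_j$ has no zero with $t_j\in\cS^*$, so it is a monomial in the entries of $a_{j1},\dots,a_{jd}$.

For $j'\ne j$, the term $F_{j'}$ of $F$ involves none of these vectors. Hence all the above differences of degrees vanish. Since $F$ is not constant, some $F_j$ involves every one of $a_{j1},\dots,a_{jd}$. Say it is divisible by the entry $\xi_i$ of $a_{ji}$, for each $i$.

Apply \eqref{eq:top} with $t_j$ the indicator of the box $\{\eta:\eta_i\ne\xi_i\}$. It shows that $\nu$ is additive on this box. Choose an index $\eta^0$ that differs from $\xi$ in every position. Subtract from $\nu$ the additive tensor that agrees with it at all indices differing from $\eta^0$ in at most one position. The result vanishes on each of the $d$ boxes, and these cover every index except $\xi$. So $\nu\in L+ce_\xi$ with $c\ne0$.

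Finally, $\nu p\equiv cp_\xi e_\xi$ modulo $\sum\TT_{t_j}$. If $\cH\ne\cH_\xi$, then $e_\xi$ is dependent along $\cH$, and so $e_\xi\in\TT_{t_1}$ along $\cH$ by Lemma~\ref{lem:codim2}. This forces $d-1\ge2$ factors of $t_1$ to be proportional to those of $e_\xi$, which cannot hold on a hypersurface.
\end{proof}

\subsection{Summands and translates}

\begin{proposition}\label{prop:indec}
The variety $X_r$ is indecomposable.
\end{proposition}
\begin{proof}
Write $X_r=A_1+\dots+A_q$ as a direct sum of indecomposable subvarieties. There is a finite normal Galois cover $\cP'\to\cP$, with group $\Gamma$, and there are dominant rational maps $y_l:\cP'\dashrightarrow A_l$ with $[p]=\sum y_l$. The variety $X_r$ is $2$-nondegenerate by Corollary~\ref{cor:dim}. So by Theorem~\ref{thm:unique}, $\Gamma$ permutes the $\fg$-valued forms $dy_l$. That is, $\sigma^*y_l-y_{\sigma(l)}$ is constant for $\sigma\in\Gamma$.

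\emph{Step 1: no $A_l$ is a curve.} Suppose that $A_l$ is a curve, and let $\nu$ represent a nonzero tangent vector at a general point $\alpha\in A_l$. By \eqref{eq:tangent}, $\nu p$ is dependent along the image in $\cP$ of the fibre $y_l^{-1}(\alpha)$. This image contains a hypersurface other than the $\cH_\xi$, contrary to Lemma~\ref{lem:divisor}.

\emph{Step 2: zeros and poles.} Let $\cH'\subset\cP'$ be a prime divisor with image $\cH$. Lift $y_l$ to a rational map into $(\CC^*)^N$, and let $\nu\in\mathbb Z^N$ be its vector of orders along $\cH'$. Take local coordinates at a general point of $\cH'$ in which $\cH'=\{\tau=0\}$. Then $\tau\partial_\tau\log y_l$ is holomorphic and equals $\nu$ on $\cH'$. By \eqref{eq:tangent} it lies in $p^{-1}\sum\TT_{t_j}$ at general points. Hence $\nu p$ is dependent along $\cH$. By Lemma~\ref{lem:divisor}, either $\nu\in L$, or $\cH=\cH_\xi$ and $\nu\in L+\CC e_\xi$.

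\emph{Step 3: $\Gamma$ fixes every $dy_l$.} Keep $\cH'$ and $\cH$ as in Step~2. If $\cH=\cH_\xi$, let $\bar G$ be the quotient of $G$ obtained by forgetting the coordinate $\xi$. Otherwise let $\bar G=G$. By Step~2, the induced maps $\bar y_l$ to $\bar G$ are regular at the general point of $\cH'$. The differential of $p$ has rank $rD$ at the general point of $\cH$, so $\dim p(\cH)\ge rD-1$. Therefore the image of $\cH'$ under $\sum\bar y_l$ has dimension at least $\dim X_r-1$.

Suppose that some $\sigma$ fixes $\cH'$ pointwise and $\sigma(l)\ne l$. Then $\bar y_l-\bar y_{\sigma(l)}$ is constant on $\cH'$. So the same image has dimension at most $\dim X_r-\dim A_l$, and this contradicts Step~1. Thus all inertia groups of divisors act trivially on the $dy_l$. These groups generate $\Gamma$, by purity of the branch locus and because affine space is simply connected.

\emph{Step 4: conclusion.} The map $\sum_\sigma\sigma^*y_1$ is a rational map $\cP\dashrightarrow G$ with differential $|\Gamma|\,dy_1$. A rational function on $\cP$ is determined up to a scalar by its divisor. So Step~2 yields a constant tensor $c$ with
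\[
dy_1\equiv c\,\frac{dp}{p}\pmod L .
\]
On the other hand, $dy_1=\pi_1\circ d[p]$, where $\pi_1$ is the projector onto the tangent space of $A_1$. For each $\ell\in L$ there is a tangent vector to $\cP$ with $dp=\ell p$, and $d[p]$ vanishes on it. Hence $cL\subset L$, and $c$ is constant by \eqref{eq:mult}. So the nonzero projector $\pi_1$ is a scalar. It is the identity, and $q=1$.
\end{proof}

The next lemma concerns diagonal linear preservers of secant varieties; see \cite{GHL25} for a general study of linear preservers.

\begin{lemma}\label{lem:stab}
If $X_r+[c]=X_r$, then $[c]=0$.
\end{lemma}
\begin{proof}
Let $H\subset\mathrm{GL}_N$ be the stabilizer of the closure of the set of rank-$r$ tensors. It contains the diagonal operator $c$ and the image of $\prod\mathrm{GL}_{n_i}$. Its identity component $H^\circ$ acts irreducibly and is therefore reductive. The centralizer of $\cS^*$ in $\mathrm{GL}_N$ is the diagonal torus, and $X_r$ has finite stabilizer in $G$ by Corollary~\ref{cor:dim}. So $\cS^*$ is a maximal torus of $H^\circ$.

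Conjugation by $c$ preserves each root space of $H^\circ$, and root spaces are one-dimensional. It therefore rescales every operator $I\otimes\dots\otimes E_{ab}\otimes\dots\otimes I$, where $E_{ab}$ is a matrix unit and $a\ne b$. This says that any two parallel slices of $c$ are proportional. Thus $c\in\cS^*$.
\end{proof}

\section{Identifiability of HHDs}\label{sec:ident}

\subsection{Codimension at least two}

\begin{theorem}\label{thm:main}
Let $\bn$ be large, let all $r_k$ be moderate, and let $sD\le N-2$. Then the generic tensor in $\sigma_\br$ is $\br$-identifiable.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:dim}, the sum $Z_\br=\sum X_{r_k}$ is direct and $2$-nondegenerate. Its summands are indecomposable by Proposition~\ref{prop:indec}. Let $\sum x_k=\sum y_k$ be two expressions for a general point. Theorem~\ref{thm:unique} gives a permutation $\sigma$ with
\[
X_{r_{\sigma(k)}}=X_{r_k}+(y_{\sigma(k)}-x_k).
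\]
Comparing dimensions gives $r_{\sigma(k)}=r_k$, and then $y_{\sigma(k)}=x_k$ by Lemma~\ref{lem:stab}. We conclude by Lemma~\ref{lem:reduce}.
\end{proof}

\subsection{Hypersurfaces}
When $sD=N-1$ there is no pencil of Hessians. For ranks equal to two we use the monodromy of the Gauss map instead. For abelian varieties, the relation between this monodromy and sums of subvarieties is studied by Kr\"amer \cite{Kra18}. In this subsection $\bn$ is large, and either $d\ge7$ or $\bn=(2,2,2,2,2,2)$.

Put $X=X_2$. Its general point is $[\one+t]=[\one+t^{-1}]$ with $t\in\cS^*$. The tangent space there, which we denote by $T(t)$, is the image of $\frac{t}{\one+t}L$ in $\fg$. Choose a dense open set $U\subset\cS^*$, stable under inversion, on which $t\mapsto[\one+t]$ is a local isomorphism to the smooth locus of $X$ and no factor of $t^2$ is a constant vector.

\begin{lemma}\label{lem:pairs}
Let $W\subset U\times U$ be a subvariety whose general point $(t,t')$ satisfies $t'\ne t^{\pm1}$ and $h=\dim(T(t)\cap T(t'))>0$. Then $\codim W>h$.
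\end{lemma}
\begin{proof}
The number $h$ is the dimension of the space of $(\ell,\ell',\ell'')\in L^3$ with
\[
\frac{t\ell}{\one+t}-\frac{t'\ell'}{\one+t'}=\ell''.
\]
After clearing denominators, this equation reads
\begin{equation}\label{eq:four}
a+(\ell-\ell'')\,t-(\ell'+\ell'')\,t'+a'\,tt'=0,\qquad a=-\ell'',\quad a'=\ell-\ell'-\ell''.
\end{equation}
Let $\mathcal E=\{\xi:t_\xi=t'_\xi\}$, which is not the whole index set. Let $L_{\mathcal E}$ be the space of additive tensors supported in $\mathcal E$. The solutions with $a=a'=0$ are given by $\ell=\ell'\in L_{\mathcal E}$.

Suppose that these are the only solutions. The equations $t_\xi=t'_\xi$ for $\xi\in\mathcal E$ give
\[
\codim W\ge\dim L|_{\mathcal E}\ge\dim L_{\mathcal E}=h .
\]
Equality in the middle would mean that the indicator of $\mathcal E$ multiplies $L$ into $L$. This is impossible by \eqref{eq:mult}, since $\mathcal E\ne\emptyset$. So the lemma holds in this case.

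It remains to study $a$ and $a'$. Dividing \eqref{eq:four} by $tt'$ exchanges their roles, so we treat only $a$. Let $I$ be the set of positions at which $tt'$ has a constant factor. The corresponding set for $t/t'$ is disjoint from $I$. Replacing $t'$ by its inverse if necessary, we may therefore assume from the outset that $|I|\le d/2$.

\emph{The case $d\ge7$.} Fix a position $i$. Choose three disjoint pairs of other positions, the third of which avoids $I$. Take a product form $\bigotimes q_l$ that kills the factors of $t$, $t'$ and $tt'$ on the first, second and third pair, respectively. We can require $q_l(b_0)=1$ for $l\ne i$, while $q_i$ is arbitrary. This form annihilates the last three terms of \eqref{eq:four}, and hence also $a$. The choices with $q_i(b_0)=0$ show that $a$ does not depend on $\xi_i$. So $a$ is constant, and a choice with $q_i(b_0)=1$ gives $a=0$. Likewise $a'=0$, and we are done.

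\emph{The binary case $d=6$.} Write $a=a_0+\sum a_l\xi_l$ with $\xi_l\in\{0,1\}$. Let the $l$th factors of $t$, $t'$, $tt'$ be proportional to $(1,\tau_{l1})$, $(1,\tau_{l2})$, $(1,\tau_{l3})$, so that $\tau_{l3}=\tau_{l1}\tau_{l2}$. Colour the six positions by a map $c$ that takes each of the values $1,2,3$ twice. The product form that kills $(1,\tau_{l,c(l)})$ at each position $l$ annihilates $a$.

Giving colour $3$ to one position $l\in I$ and one position outside $I$ yields $a_l=0$. If colour $3$ avoids $I$, we obtain
\[
a_0+\sum_l a_l\,\alpha_{l,c(l)}=0,\qquad \alpha_{lc}=\frac1{1-\tau_{lc}} .
\]
At least three positions lie outside $I$. Exchanging colours $1$ and $3$ between two of them shows that $a_l(\alpha_{l1}-\alpha_{l3})$ is the same for all $l\notin I$. Since $\alpha_{l1}\ne\alpha_{l3}$, the tensor $a$ lies in a space of dimension at most one. Moreover, if $a\ne0$, then $a_l\ne0$ for all $l\notin I$.

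Suppose that $a\ne0$, and exchange colours $1$ and $2$ between two positions. If $I=\emptyset$, we find that the nonconstant function $(\alpha_{l1}-\alpha_{l2})/(\alpha_{l1}-\alpha_{l3})$ of $(\tau_{l1},\tau_{l2})$ has the same value for all six $l$. If $I\ne\emptyset$, we take one position in $I$ and one outside, and find $\tau_{l1}=\tau_{l2}$ for all $l\notin I$. We also have $\tau_{l1}\tau_{l2}=1$ for $l\in I$. Either way $\codim W\ge5$, and the same conclusion holds if $a'\ne0$.

On the other hand, $h\le2+\dim L_{\mathcal E}$. If $t/t'$ is constant, then $L_{\mathcal E}=0$. If $t/t'$ depends on $\xi_i$, every edge of the cube in direction $i$ has an endpoint outside $\mathcal E$. An element of $L_{\mathcal E}$ is then determined by its coefficient of $\xi_i$. So $h\le3<\codim W$.
\end{proof}

\begin{theorem}\label{thm:hyper}
Let $\bn$ be large, with $d\ge7$ or $\bn=(2,2,2,2,2,2)$. If $\br=(2,\dots,2)$ and $sD<N$, then the generic tensor in $\sigma_\br$ is $\br$-identifiable.
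\end{theorem}
\begin{proof}
By Corollary~\ref{cor:dim} and Lemma~\ref{lem:corank}(a), the Gauss maps of $X$ and $Z_\br$ are dominant. Over a dense open set $\mathcal U\subset\fg^*$, the map $\gamma_X$ is a finite unramified cover, and all critical points come from $U$.

Consider the triples $(x,y,\omega)$ in which $\omega\in\mathcal U$ and $x\ne y$ are critical points of $\omega$ on $X$. They form a variety of pure dimension $g$. An irreducible component lies over the image of a subvariety $W\subset U\times U$. With $h=\dim(T(t)\cap T(t'))$ at the general point of $W$, we get
\[
g\le\dim W+(g-2D+h),
\]
that is, $\codim W\le h$. Lemma~\ref{lem:pairs} forces $h=0$. The triples with $T_xX\cap T_yX=0$ form an open subset of a vector bundle over an open subset of $X\times X$. So there is only one component. Hence the monodromy group of $\gamma_X$ is doubly transitive.

Let $(z,\omega)\in\Lambda_{Z_\br}$ be general, so that $\omega\in\mathcal U$ and $z$ is locally a holomorphic function of $\omega$. Let $x_1(\omega),\dots,x_n(\omega)$ be the critical points on $X$. In any expression of $z$ as a sum of $m$ points of $X$, the summands are among the $x_i$, and the expression persists as $\omega$ varies. Two expressions that are not permutations of each other therefore give a nonzero $v\in\mathbb Z^n$ with
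\[
\sum v_i=0,\qquad \sum v_i\,dx_i=0 .
\]
The vectors in $\CC^n$ satisfying both equations form a monodromy-invariant subspace. For a doubly transitive group, the representation on $\{\sum v_i=0\}$ is irreducible. Hence $dx_1=dx_2$. The images of these differentials are $T_{x_1}X$ and $T_{x_2}X$, which meet trivially. This is a contradiction, and Lemma~\ref{lem:reduce} applies.
\end{proof}

\subsection{Binary restricted Boltzmann machines}
The last argument uses Hamming codes, which were introduced into the study of RBM dimensions in \cite{CMS10}.

\begin{theorem}\label{thm:rbm}
Let $\bn=(2,\dots,2)$ with $d\ge5$, and let $\br=(2,\dots,2)$ have length $m\ge1$. The generic tensor in $\sigma_\br$ is $\br$-identifiable over $\CC$ if and only if $(m+1)(d+1)<2^d$.
\end{theorem}
\begin{proof}
Here $sD=(m+1)(d+1)$. If $sD<N$, apply Theorem~\ref{thm:main} or Theorem~\ref{thm:hyper}; the equality $sD=N-1$ does not occur for $d=5$. If $sD>N$, the generic tensor has infinitely many inequivalent decompositions.

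Let $sD=N$. Then $d+1$ is a power of two and $d\ge7$. The Hamming code partitions $\{0,1\}^d$ into balls $\mathcal B_0,\dots,\mathcal B_m$ of radius one. Number them so that the centres of $\mathcal B_0,\mathcal B_1,\mathcal B_2$ have weights $0,3,d$. We claim that
\[
\Phi(t_1,\dots,t_m)=\sum_k[\one+t_k]
\]
is a local isomorphism to $G$ at $(t,-t,t_3,\dots,t_m)$, for general $t,t_3,\dots,t_m\in\cS^*$.

The preimage of $T(t)+T(-t)$ in $\CC^N$ is $(\one-t^2)^{-1}(L+tL+t^2L)$. For $k\ge3$, scaling $t_k$ to zero degenerates $\frac{t_k}{\one+t_k}L$ to $\TT_{t_k}$. Moving $t_k$ to the coordinate tensor at the centre of $\mathcal B_k$ degenerates this further to the space of tensors supported on $\mathcal B_k$. So it suffices to find one $t$ for which $L+tL+t^2L$ restricts onto all functions on $\mathcal B_0\cup\mathcal B_1\cup\mathcal B_2$.

Take $t_\xi=\lambda^{|\xi|}$, where $|\xi|$ is the weight of $\xi$. Expand the determinant of the restriction map along its three blocks $t^jL$. All weights in $\mathcal B_0$ are smaller than those in $\mathcal B_1$, and these are smaller than those in $\mathcal B_2$. So the term that assigns $\mathcal B_j$ to $t^jL$ is the only one of top degree in $\lambda$. Its coefficient is nonzero, because $L$ restricts isomorphically to each ball. This proves the claim.

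Now put $\chi=(-1)^{\xi_1}\in\cS^*$. Since
\[
(\one+t)(\one-t)=(\one+\chi t)(\one-\chi t),
\]
the points $(t,-t,t_3,\dots,t_m)$ and $(\chi t,-\chi t,t_3,\dots,t_m)$ have the same image. By the claim, $\Phi$ is a local isomorphism at both. They are not related by permutations and inversions of the $t_k$, so they define inequivalent HHDs. Hence every tensor in a nonempty Euclidean open set has two inequivalent decompositions.
\end{proof}

\section{Conclusions}\label{sec:concl}
For large shapes and moderate ranks, generic identifiability of an HHD is governed by the parameter count $sD$. The natural complete statement would be that $sD<N$ suffices whenever each Hadamard factor has a unique rank decomposition, apart from an explicit list of exceptions. We have not proved this, and three gaps remain.

First, the values $sD=N-1$ and $sD=N$ are treated only in the cases of Theorems~\ref{thm:hyper} and~\ref{thm:rbm}. The negative answer for $sD=N$ concerns complex decompositions and says nothing about positive ones.

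Second, we do not treat ranks $r_k>\max\{2,N/D-2D\}$, nor shapes that are not large. For these, the theorem of \cite{OV} can apply where ours does not. Ranks close to $N/D$ lead back to the conjecture on generic identifiability of ordinary rank decompositions \cite{COV14}.

Third, among binary RBMs with $d\le4$, Kruskal's theorem and the parameter count decide every case except $d=4$, $m=2$. This is the hypersurface studied by Cueto, Tobis and Yu \cite{CTY10}, and our arguments do not cover it.

\begin{thebibliography}{AMO25}

\bibitem[\AA dl88]{Adl88} B.~\AA dlandsvik. Varieties with an extremal number of degenerate higher secant varieties. \emph{J. Reine Angew. Math.} 392, 1988.

\bibitem[AMO25]{AMO25} D.~Antolini, G.~Mont\'ufar, and A.~Oneto. Hadamard ranks of algebraic varieties. arXiv:2510.05231, 2025.

\bibitem[AMR09]{AMR09} E.~S. Allman, C.~Matias, and J.~A. Rhodes. Identifiability of parameters in latent structure models with many observed variables. \emph{Ann. Statist.} 37(6A), 2009.

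\bibitem[CMS10]{CMS10} M.~A. Cueto, J.~Morton, and B.~Sturmfels. Geometry of the restricted Boltzmann machine. \emph{Contemp. Math.} 516:135--153, 2010.

\bibitem[COV14]{COV14} L.~Chiantini, G.~Ottaviani, and N.~Vannieuwenhoven. An algorithm for generic and low-rank specific identifiability of complex tensors. \emph{SIAM J. Matrix Anal. Appl.} 35(4):1265--1287, 2014.

\bibitem[CTY10]{CTY10} M.~A. Cueto, E.~A. Tobis, and J.~Yu. An implicitization challenge for binary factor analysis. \emph{J. Symbolic Comput.} 45(12):1296--1315, 2010.

\bibitem[Deb95]{Deb95} O.~Debarre. Fulton--Hansen and Barth--Lefschetz theorems for subvarieties of abelian varieties. \emph{J. Reine Angew. Math.} 467, 1995.

\bibitem[GHL25]{GHL25} F.~Gesmundo, Y.~Han, and B.~Lovitz. Linear preservers of secant varieties and other varieties of tensors. \emph{J. Symbolic Comput.}, 2025.

\bibitem[GX20]{GX20} Y.~Gu and G.~Xu. Partial identifiability of restricted latent class models. \emph{Ann. Statist.} 48, 2020.

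\bibitem[Kr\"a18]{Kra18} T.~Kr\"amer. Characteristic cycles and the microlocal geometry of the Gauss map, II. arXiv:1807.01929, 2018.

\bibitem[Kru77]{Kru77} J.~B. Kruskal. Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics. \emph{Linear Algebra Appl.} 18(2):95--138, 1977.

\bibitem[MM17]{MM17} G.~Mont\'ufar and J.~Morton. Dimension of marginals of Kronecker product models. \emph{SIAM J. Appl. Algebra Geom.} 1(1):126--151, 2017.

\bibitem[MM24]{MM24} A.~Massarenti and M.~Mella. Bronowski's conjecture and the identifiability of projective varieties. \emph{Duke Math. J.} 173(17), 2024.

\bibitem[OV23]{OV} A.~Oneto and N.~Vannieuwenhoven. Hadamard--Hitchcock decompositions: identifiability and computation. arXiv:2308.06597; accepted in \emph{Math. Comp.}

\bibitem[TBC23]{TBC23} A.~Taveira Blomenhofer and A.~Casarotti. Nondefectivity of invariant secant varieties. arXiv:2312.12335, 2023.

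\bibitem[Wei11]{Wei11} R.~Weissauer. On subvarieties of abelian varieties with degenerate Gauss mapping. arXiv:1110.0095, 2011.

\end{thebibliography}

\end{document}
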